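# A short proof of the hydrodynamic limit for the Gates–Westcott growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerouvillois proved that the rescaled Gates–Westcott interface converges almost surely to the viscosity solution of a non-convex Hamilton–Jacobi equation. We give a short, self-contained proof of the full theorem. It needs no equicontinuity estimates and no correlation estimates for stationary states. A martingale argument shows that planes stay flat, and their speed is read off from one matrix trace.

## 1. Introduction

Let $\Gamma$ be the set of functions $\varphi:\mathbb R\times\mathbb Z\to\mathbb Z$ whose rows $\varphi(\cdot,y)$ are upper semicontinuous and piecewise constant, with locally finitely many jumps, all of size $\pm1$, and which satisfy
$$0\le \varphi(x,y)-\varphi(x,y+1)\le 1. \tag{1}$$

In the Gates–Westcott dynamics [GW], up-jumps move left and down-jumps move right at unit speed. They annihilate when they meet in a row. At each point $(x,y,t)$ of a Poisson process $\omega$ of intensity $2$ on $\mathbb R\times\mathbb Z\times\mathbb R_+$, the height at $(x,y)$ is raised by one if this preserves (1). Such a *creation* produces a new pair of jumps. Write $\Phi_t\varphi$ for the profile at time $t$ started from $\varphi$.

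**Theorem** (Lerouvillois [L]). *Let $f:\mathbb R^2\to\mathbb R$ be continuous, with $-\delta\le f(x,y+\delta)-f(x,y)\le0$ for all $\delta\ge0$. Let $\varphi_n\in\Gamma$ and*
$$u_n(x,y,t)=n^{-1}\,\Phi_{nt}\varphi_n(nx,\lfloor ny\rfloor).$$
*If $u_n(\cdot,0)\to f$ locally uniformly, then almost surely $u_n\to u$ locally uniformly on $\mathbb R^2\times[0,\infty)$, where $u$ is the unique viscosity solution of*
$$\partial_tu=v(\nabla u),\qquad u(\cdot,0)=f,\qquad v(\rho)=\frac1\pi\sqrt{\pi^2\rho_1^2+4\sin^2(\pi\rho_2)}.$$

In [L], a creation exactly on an existing jump is also forbidden. For countably many given initial profiles this case almost surely never arises, so the convention does not affect the theorem.

**Previous work.** The stationary states and the formula for $v$ are due to Gates and Westcott [GW] for $\rho_1=0$, and to Prähofer and Spohn [PS, P] in general. To my knowledge, [L] is the only previous proof of the theorem. It follows the method of Rezakhanlou [R] and Zhang [Z], and has two main parts:

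- compactness of random semigroups, obtained from gradient estimates based on longest increasing subsequences;
- a law of large numbers for planes, obtained from the determinantal correlations and logarithmic variance bounds of [PS, P].

Lerouvillois and Toninelli [LT] streamlined this method for the related Borodin–Ferrari dynamics, still proving compactness first.

**What is new.** The contribution is a proof that avoids both of these parts.

The main step is Section 4. On a torus, an initial plane stays flat, because deleting the Poisson points of one unit of time changes the whole surface very little. Monotonicity then forces the plane to move at nearly the mean speed of any stationary state of the same slope, *however rough that state may be*. So we need only the mean number of jumps in a stationary state on a finite torus. Section 3 derives this small part of [GW, PS] from scratch. Half-relaxed limits then pass from planes to general data without any regularity estimate.

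The individual tools are known. Martingale bounds of this kind go back to Kesten [K], and are used for non-convex games and homogenization in [GZ, DSZ]. Half-relaxed limits come from [BP, BS], and are applied to deterministic growth in [CS]. Lemma 1 is a version of the chain count in [L], and Lemma 5 is the classical comparison principle [CL, I]. We do not recover the logarithmic variance bound that [L] obtains along the way.

The only non-elementary result we quote is Burkholder's inequality [B], in the following form: for $p\ge2$ and martingale differences $d_j\in L^p$,
$$\Big\|\sum_j d_j\Big\|_p\le C_p\Big(\sum_j\|d_j\|_p^2\Big)^{1/2}. \tag{2}$$

## 2. Monotonicity and locality

We allow real heights, so that exact planes are admissible. Let $\mathcal H$ be the set of locally bounded functions $\mathbb R\times\mathbb Z\to\mathbb R$ satisfying (1). Without Poisson points, the evolution is
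$$S_t\varphi(x,y)=\sup_{|x'-x|\le t}\varphi(x',y).$$
A Poisson point at $(x,y)$ replaces $\varphi(x,y)$ by
$$\min\{\varphi(x,y-1),\ \varphi(x,y+1)+1\}.$$
This raises the height by an amount in $[0,1]$, and for integer heights it is the creation rule. Both operations preserve $\mathcal H$, are monotone, and commute with adding real constants.

Write $(x',t')\preceq(x,t)$ if $|x-x'|\le t-t'$. These points form the *cone* of $(x,t)$. For a finite set $\omega$ with distinct times, $h_t=\Phi_t\varphi$ satisfies
$$h_t(x,y)=S_t\varphi(x,y)\ \vee \max_{\substack{(x',y,t')\in\omega\\ (x',t')\preceq(x,t)}}\min\{h_{t'}(x',y-1),\ h_{t'}(x',y+1)+1\}. \tag{3}$$

Substitute (3) repeatedly into itself. The expansion goes backward in time, one row at a time, and cannot cross a row that has no point in the cone of $(x,t)$. For Poisson $\omega$, almost surely every cone has such empty rows arbitrarily far up and down. The expansion is therefore finite, and any large enough finite part of $\omega$ gives the same value. This constructs the infinite system.

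Let $\Phi_{s,t}$ be the evolution using the points with times in $(s,t]$, so that $\Phi_t=\Phi_{s,t}\Phi_s$. For $c\in\mathbb R$ we have
$$\varphi\le\psi+c\quad\Longrightarrow\quad\Phi_{s,t}\varphi\le\Phi_{s,t}\psi+c. \tag{4}$$
We also have
$$0\le(\Phi_{s,t}\varphi-S_{t-s}\varphi)(x,y)\le\#\{(x',y,t')\in\omega:\ t'>s,\ (x',t')\preceq(x,t)\}. \tag{5}$$
Indeed, $r\mapsto S_{t-r}\Phi_{s,r}\varphi(x,y)$ changes only at the points counted in (5), each time by an amount in $[0,1]$. The lower bound shows that the height in each row is nondecreasing for $\preceq$.

Put $B_r=[-r,r]^2\cap(\mathbb R\times\mathbb Z)$.

**Lemma 1.** *With probability at least $1-2(e/3)^{24n}$, the following holds. Let $\Psi$ be the evolution driven by a point set that agrees with $\omega$ on $B_{13n}\times\mathbb R_+$. Then for all $\varphi,\psi\in\mathcal H$, all $t\le n$, and either sign,*
$$\sup_{B_n}\ \pm(\Phi_t\varphi-\Psi_t\psi)\le\sup_{B_{13n}}\ \pm(\varphi-\psi).$$

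*Proof.* Suppose that the expansion of (3) from some point of $B_n\times[0,n]$ reaches a Poisson point in row $13n$. Then there is a $\preceq$-decreasing chain with one Poisson point in each of the rows $n+1,\dots,13n$, in that order.

In the coordinates $(t+x,t-x)$, the intensity is $1$, the order $\preceq$ is coordinatewise, and the chain lies in $[-2n,2n]^2$. The expected number of such chains is thus at most
$$\big((4n)^{12n}/(12n)!\big)^2\le(e/3)^{24n}.$$
The same holds for row $-13n$.

If neither kind of chain exists, the expansions for $\Phi$ and $\Psi$ are the same expression in the initial values on $B_{13n}$. This expression is monotone and commutes with adding constants. ∎

## 3. The stationary speed on a torus

In Sections 3 and 4, fix $\rho\in\mathbb R\times(-1,0)$. For each $n$ put
$$N=30n,\qquad M=N^3,\qquad \mathbb T=(\mathbb R/M\mathbb Z)\times\mathbb Z_N,$$
and choose an odd integer $k$ with $0<k<N$ and $k/N\to|\rho_2|$.

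Let $\Psi$ be the evolution driven by the periodic extension of the points of $\omega$ in $[-M/2,M/2)\times[-N/2,N/2)\times\mathbb R_+$. It satisfies (3)–(5) with these points, and Lemma 1 applies to it.

A *periodic profile* is an element $\varphi\in\Gamma$, taken modulo additive constants, such that
$$\varphi(x,y+N)=\varphi(x,y)-k,\qquad \varphi(x+M,y)=\varphi(x,y)+w$$
for some integer $w$. The dynamics $\Psi$ conserves $w$. If $J_+$ and $J_-$ count the up-jumps and down-jumps on $\mathbb T$, then $J_+-J_-=Nw$.

Encode the column at $x$ by the set of $k$ particles
$$\xi(x)=\{y\in\mathbb Z_N:\ \varphi(x,y)-\varphi(x,y+1)=1\}.$$
As $x$ increases, an up-jump in row $y$ moves a particle from $y-1$ to the empty site $y$, and a down-jump does the reverse. Conversely, a closed walk of $j$ such moves, together with positions $0<x_1<\dots<x_j<M$, determines a periodic profile.

Let $\mu$ be counting measure on closed walks times Lebesgue measure on the positions, summed over $j\ge0$. Let $U$ be the $0$–$1$ matrix of upward moves on $k$-subsets of $\mathbb Z_N$. For $a,b>0$,
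$$Z(a,b):=\int a^{J_+}b^{J_-}\,d\mu=\sum_{j\ge0}\frac{M^j}{j!}\operatorname{tr}(aU+bU^{\top})^j=\operatorname{tr}e^{M(aU+bU^{\top})}. \tag{6}$$
In particular, $\mu$ is finite.

**Lemma 2.** *The measure $\mu$ is stationary for $\Psi$.*

*Proof.* We use time reversal. Let $A(\varphi)$ be the total length of the subset of $\mathbb T$ where a creation is allowed. A creation is allowed at $(x,y)$ exactly when $y-1\in\xi(x)$ and $y\notin\xi(x)$. Hence
$$A(\varphi)=\int_0^M\#\{\text{maximal arcs of }\xi(x)\}\,dx.$$
Let $\varphi^*(z)=-\varphi(-z)$, with the values at jumps reset to be upper semicontinuous. Its particle set at $x$ is $-1-\xi(-x)$. So $*$ preserves both $A$ and $\mu$.

Fix $t$. A *history* is a possible trajectory $h=(h_s)_{0\le s\le t}$ of periodic profiles, with finitely many creations on $\mathbb T$. Each jump traces a space-time segment, on which $x+s$ (for an up-jump) or $x-s$ (for a down-jump) is constant. Label the segment by its row, its type and this constant. The labels lie in
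$$\mathcal L=\mathbb Z_N\times\{\text{up},\text{down}\}\times(\mathbb R/M\mathbb Z),$$
and only finitely many histories have a given set of labels. Define Lebesgue measure on histories by
$$\lambda(G)=\sum_{j\ge0}\frac1{j!}\int_{\mathcal L^j}\#\{h\in G\text{ with label set }\{q_1,\dots,q_j\}\}\,dq.$$

A history is determined by $h_0$ and its creations $(x_i,y_i,s_i)$, listed in time order. Creations occur at rate $2$ per unit length wherever they are allowed. So, starting from $\mu$, the distribution of the history is
$$e^{-2\int_0^tA(h_s)\,ds}\,\mu(dh_0)\prod_i2\,dx_i\,ds_i\;=\;e^{-2\int_0^tA(h_s)\,ds}\,\lambda(dh). \tag{7}$$
The equality is a change of variables. The constants in the labels are the initial jump positions and the numbers $x_i\pm s_i$, and $(x,s)\mapsto(x+s,x-s)$ has absolute Jacobian $2$.

Discard the histories in which two segments of the same type have the same constant, two segments have the same $x$-coordinate at time $0$ or $t$, or two events (creations or annihilations) are simultaneous. Each case imposes a linear relation on the constants, so this set is $\lambda$-null.

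On the remaining histories, consider the map $h\mapsto\big((h_{t-s})^*\big)_{0\le s\le t}$. It reflects the segments by $(x,y,s)\mapsto(-x,-y,t-s)$ and preserves their types and velocities. Segments in one row still meet only at their endpoints, and creations and annihilations are exchanged. Each new creation is allowed, since (1) holds just before and just after it. So the map is an involution of these histories.

It acts on labels by $y\mapsto-y$ and $c\mapsto\pm t-c$, so it preserves $\lambda$. It also preserves $\int_0^tA(h_s)\,ds$, and hence the measure (7). Thus $h_t^*$ has distribution $\mu$, and so does $h_t$. ∎

**Lemma 3.** *There are stationary probability laws $\nu_n$ for $\Psi$, each with a deterministic value $w=w_n$, such that*
$$\rho^n:=\Big(\frac{w_n}M,-\frac kN\Big)\to\rho,\qquad v_n:=\frac{\mathbb E_{\nu_n}[J_++J_-]}{MN}\to v(\rho).$$

*Proof.* Identify $\{y_1<\dots<y_k\}\subset\{0,\dots,N-1\}$ with $e_{y_1}\wedge\dots\wedge e_{y_k}\in\bigwedge^k\mathbb C^N$. Then $U$ is the cyclic shift $e_y\mapsto e_{y+1}$ acting by the Leibniz rule: blocked moves give zero, and the move from $N-1$ to $0$ has sign $(-1)^{k-1}=1$. Likewise, $U^\top$ comes from the inverse shift. Wedge products of Fourier vectors diagonalize both, so $aU+bU^\top$ has eigenvalues
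$$\sum_{j\in I}\big(ae^{2\pi ij/N}+be^{-2\pi ij/N}\big),\qquad I\subset\mathbb Z_N,\quad |I|=k.$$
The set $I=\{j:|j|<k/2\}$ gives $(a+b)N\sigma_n$, where
$$\sigma_n=\frac1N\sum_{|j|<k/2}\cos\frac{2\pi j}N\ \longrightarrow\ \sigma:=\frac{\sin(\pi|\rho_2|)}\pi>0.$$
Every other set $I$ gives a real part that is smaller by at least
$$(a+b)\Big(\cos\frac{\pi(k-1)}N-\cos\frac{\pi(k+1)}N\Big)\ge\frac{c(a+b)}N,$$
with $c>0$ independent of $n$. There are at most $2^N$ sets, and $M=N^3$. So (6) gives
$$Z(a,b)=(1+o(1))\,e^{MN(a+b)\sigma_n},$$
locally uniformly in $a,b>0$.

Choose $a,b>0$ with $ab=1$ and $(a-b)\sigma=\rho_1$. Then
$$(a+b)\sigma=\sqrt{\rho_1^2+4\sigma^2}=v(\rho).$$
Under the probability measure $a^{J_+}b^{J_-}\mu/Z(a,b)$,
$$\mathbb E\,e^{\pm J_+/(MN)}=\frac{Z(ae^{\pm1/(MN)},b)}{Z(a,b)}\longrightarrow e^{\pm a\sigma},$$
and similarly for $J_-$. Since $r^2\le2(\cosh r-1)$, it follows that
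$$\mathbb E\Big[\Big(\frac{J_+}{MN}-a\sigma\Big)^2+\Big(\frac{J_-}{MN}-b\sigma\Big)^2\Big]\longrightarrow0. \tag{8}$$

Choose a value $w_n$ such that conditioning on $w=w_n$ does not increase this expectation, and let $\nu_n$ be the conditional law. Since $a^{J_+}b^{J_-}=a^{Nw}$, the law $\nu_n$ is just $\mu$ conditioned on the conserved quantity $w$. It is therefore stationary. Both limits follow from (8) and $J_+-J_-=Nw_n$. ∎

## 4. Comparison with planes

Write $P_\rho(z,t)=\rho\cdot z+v(\rho)t$.

**Proposition 4.** *There are numbers $\varepsilon_n\to0$ and events of probability $1-O(n^{-5})$ on which, for every $\varphi\in\mathcal H$ and either sign,*
$$\sup_{z\in B_n,\ 0\le t\le n}\pm\big(\Phi_t\varphi(z)-P_\rho(z,t)\big)\ \le\ \sup_{z\in B_{13n}}\pm\big(\varphi(z)-P_\rho(z,0)\big)+\varepsilon_nn.$$

*Proof.* Let $n\ge2$, and put
$$\ell(z)=\rho^n\cdot z,\qquad X_t=\Psi_t\ell-\ell.$$
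Then $X_t$ is a nonnegative function on $\mathbb T$. Translating $\ell$ only adds a constant, so $m(t)=\mathbb EX_t(z)$ does not depend on $z$.

Below, $\|\cdot\|$ is the $L^{50}$ norm, and $C$ denotes constants independent of $n$. We use twice the elementary bound
$$\Big\|\max_{i\le L}|Y_i|\Big\|\le L^{1/50}\max_{i\le L}\|Y_i\|. \tag{9}$$

*Step 1: the plane stays flat.* Let $K_j$ be the largest number of points of the periodic process in a box $[x-1,x+1]\times\{y\}\times(j-1,j]$. It is at most three times the maximum of $MN=O(n^4)$ Poisson variables of mean $2$. By (9), $\|K_j\|\le Cn^{0.1}$.

Fix $z$ and an integer $i\le4n$. By (5) and (4), deleting all points with times in $(j-1,j]$ lowers $X_i(z)$ by an amount $D_j\in[0,K_j]$. Let $\mathcal F_j$ be generated by the points up to time $j$. Since $X_i(z)-D_j$ does not depend on the deleted points, the Doob martingale of $X_i(z)$ has increments
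$$\mathbb E[D_j\mid\mathcal F_j]-\mathbb E[D_j\mid\mathcal F_{j-1}],\qquad 1\le j\le i.$$
Each has norm at most $2\|K_j\|$. So (2) gives $\|X_i(z)-m(i)\|\le Cn^{0.6}$.

Now take the maximum over the $O(n^5)$ integer points $(z,i)$ of $\mathbb T\times[0,4n]$. By (9),
$$\Delta:=|\rho^n_1|+\max_{z,i}|X_i(z)-m(i)|\qquad\text{satisfies}\qquad\|\Delta\|\le Cn^{0.7}. \tag{10}$$

For real $t\ge0$, put $t_-=\max(\lfloor t\rfloor-1,0)$ and $t_+=\lceil t\rceil+1$. Heights are nondecreasing for $\preceq$. Comparing $(x,t)$ with $(\lfloor x\rfloor,t_\pm)$ therefore gives
$$m(t_-)-\Delta\le X_t(z)\le m(t_+)+\Delta\qquad(z\in\mathbb T,\ 0\le t\le3n). \tag{11}$$
For $t<1$, the lower bound follows instead from $X_t\ge0=m(0)$.

*Step 2: it moves at the stationary speed.* Let $\psi$ have law $\nu_n$, independent of $\omega$ and normalized by $\psi(0)=0$. Put $g_t=\Psi_t\psi-\ell$. This is a function on $\mathbb T$, and we write $\langle g_t\rangle$ for its average.

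Each jump increases $\int_{\mathbb T}g_t$ at unit rate, so $\mathbb E\langle g_t-g_0\rangle=tv_n$. By stationarity, the laws of $\sup g_t-\langle g_t\rangle$ and $\inf g_t-\langle g_t\rangle$ do not depend on $t$. These variables are integrable, because the oscillation of $g_0$ is at most $J_++J_-+|w_n|+N$. Hence
$$\mathbb E[\sup g_t-\sup g_0]=\mathbb E[\inf g_t-\inf g_0]=tv_n.$$
On the other hand, $\ell+\inf g_0\le\psi\le\ell+\sup g_0$, so (4) gives
$$\sup g_t-\sup g_0\le\sup X_t,\qquad \inf g_t-\inf g_0\ge\inf X_t.$$
Using (11) and taking expectations, we obtain
$$m(t_-)-\mathbb E\Delta\le tv_n\le m(t_+)+\mathbb E\Delta\qquad(0\le t\le3n).$$

For $t\le n$, apply this at time $t_++1$ and, if $t_-\ge1$, at time $t_--1$. This gives
$$m(t_+)\le(t+3)v_n+\mathbb E\Delta,\qquad m(t_-)\ge(t-3)v_n-\mathbb E\Delta,$$
where the second bound is trivial if $t_-=0$. Inserting these in (11),
$$|X_t(z)-tv_n|\le\Delta+\mathbb E\Delta+3v_n\qquad(z\in\mathbb T,\ 0\le t\le n). \tag{12}$$

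*Step 3: return to the infinite system.* By (10) and Markov's inequality, $\Delta\le n^{0.8}$ with probability $1-O(n^{-5})$. On this event, (12) and Lemma 3 give
$$\Psi_t\ell(z)=P_\rho(z,t)+o(n)\qquad\text{uniformly on }B_{13n}\times[0,n],$$
with a deterministic bound on the error. Lemma 1, applied to $\varphi$ and $\ell$, finishes the proof. ∎

## 5. Proof of the theorem

A locally bounded upper semicontinuous function $u$ on $\mathbb R^2\times[0,T]$ is a *subsolution* if $\partial_tF\le v(\nabla F)$ at every local maximum of $u-F$ with $0<t<T$, for every smooth $F$. A *supersolution* is defined in the same way, with lower semicontinuity, local minima and the reverse inequality. A *viscosity solution* is both.

**Lemma 5.** *If $u^1$ is a subsolution, $u^2$ is a supersolution, and $u^1\le u^2$ at time $0$, then $u^1\le u^2$ for all $t<T$.*

*Proof.* The function $v(\rho)=|(\rho_1,\frac2\pi\sin\pi\rho_2)|$ is $2$-Lipschitz. Suppose that $u^1>u^2$ at $p_0=(z_0,t_0)$, with $t_0<T$. Put
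$$\gamma(z,t)=1+3(T-t)-\sqrt{1+|z-z_0|^2},\qquad Q=\{t\ge0,\ \gamma>0\}.$$
The set $Q$ is bounded, contains $p_0$, and lies in $\{t<T\}$. Let $\chi=\eta/\gamma$, with $\eta>0$ so small that $c:=(u^1-u^2-\chi)(p_0)>0$. On $Q$ we have $\partial_t\chi>2|\nabla\chi|$.

Since $\chi\to\infty$ as $\gamma\to0$, the function
$$u^1(p)-u^2(p')-\chi(p)-j|p-p'|^2$$
attains its maximum over $Q\times\overline Q$ at some $(p_j,p_j')$. The maximum is at least $c$, so $\chi(p_j)$ and $j|p_j-p'_j|^2$ stay bounded as $j\to\infty$. Along a subsequence, $p_j$ and $p_j'$ therefore tend to a common point of $Q$. By semicontinuity, $u^1-u^2\ge c$ there, so this point has positive time.

Hence $p_j$ and $p_j'$ are eventually interior points of $Q$. With $(\zeta,\tau)=2j(p_j-p_j')$, the definitions give
$$\tau+\partial_t\chi(p_j)\le v\big(\zeta+\nabla\chi(p_j)\big),\qquad \tau\ge v(\zeta).$$
Thus $\partial_t\chi(p_j)\le2|\nabla\chi(p_j)|$, a contradiction. ∎

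*Proof of the theorem.* Take rational parameters $\rho\in\mathbb R\times(-1,0)$, $q\in\mathbb R^2$, $s\ge0$ and $r>0$. Apply Proposition 4 at scale $\lceil rn\rceil$ to the Poisson process seen from $(nq_1,\lfloor nq_2\rfloor,ns)$. The proposition holds for all profiles at once, so we may use the profile at time $ns$. By Borel–Cantelli, almost surely, for all these parameters and either sign,
$$\sup_{\substack{|z-q|_\infty\le r\\ s\le t\le s+r}}\pm(u_n-P_\rho)(z,t)\ \le\ \sup_{|z-q|_\infty\le14r}\pm(u_n-P_\rho)(z,s)+o(1) \tag{13}$$
as $n\to\infty$. Fix such an $\omega$. On $\mathbb R^2\times[0,\infty)$ define
$$\overline u(p)=\limsup_{n\to\infty,\ p'\to p}u_n(p'),\qquad \underline u(p)=\liminf_{n\to\infty,\ p'\to p}u_n(p').$$
These functions are upper and lower semicontinuous, respectively.

*Initial values.* For $s=0$, the right side of (13) converges to $\sup_{|z-q|_\infty\le14r}\pm(f(z)-\rho\cdot z)$. Taking $r$ large shows that $\overline u$ and $\underline u$ are locally bounded. Taking $r\to0$, with $|q-z|_\infty<r$, shows that $\overline u(z,0)=\underline u(z,0)=f(z)$.

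*The equation.* Fix $(z,t)$ with $t>0$, and take $\delta\in(0,t)$ such that $s=t-\delta$ is rational. Choose a rational $r\in(\delta,15\delta/14)$ and a rational $q$ close to $z$. Letting $n\to\infty$ in (13) gives
$$(\overline u-P_\rho)(z,t)\le\sup_{|z'-z|_\infty\le15\delta}(\overline u-P_\rho)(z',t-\delta). \tag{14}$$
By continuity in $\rho$, this holds for every $\rho\in\mathbb R\times[-1,0]$.

Suppose that $F$ is smooth and $\overline u-F$ has a local maximum at $(z,t)$. Put $\rho=\nabla F(z,t)$. By (1), $\overline u$ is nonincreasing and $1$-Lipschitz in $y$, so $\rho_2\in[-1,0]$. For small $\delta$, (14) and Taylor's formula give
$$
\begin{aligned}
0&\le\sup_{|z'-z|_\infty\le15\delta}(F-P_\rho)(z',t-\delta)-(F-P_\rho)(z,t)\\
&=\delta\big(v(\rho)-\partial_tF(z,t)\big)+O(\delta^2).
\end{aligned}
$$
Letting $\delta\to0$ shows that $\overline u$ is a subsolution. The other sign in (13) shows in the same way that $\underline u$ is a supersolution.

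*Conclusion.* Lemma 5, applied for every $T$, gives $\overline u\le\underline u$. So $u:=\overline u=\underline u$ is a continuous viscosity solution with initial value $f$. By Lemma 5 again, it is the only one. Finally, $\overline u=\underline u$ says that $u_n(p')\to u(p)$ as $n\to\infty$ and $p'\to p$, which is locally uniform convergence. ∎
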